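\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Solovay--Kitaev without inverses]{The Inverse-Free Solovay--Kitaev Theorem\\ for Perfect Lie Groups}
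\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected Lie group with perfect Lie algebra, and $S$ a finite set which generates a dense subsemigroup. We prove that every element of a bounded set is within $\eps$ of a product of $O(\log^{2.4405}(1/\eps))$ elements of $S$, no inverses being allowed. If $G$ is simple and $S$ is algebraic we obtain the optimal bound $O(\log(1/\eps))$. We also give algorithms for finding short products. These run in quasi-polynomial time for all $G$, and in polynomial time if $G$ is semisimple with no Hermitian factor. The semisimple groups with no Hermitian factor are precisely those which have a self-correcting word.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

The Solovay--Kitaev theorem says that a finitely generated dense subgroup of $SU(q)$ fills up the group very quickly: the words of length $\log^{O(1)}(1/\eps)$ form an $\eps$-net \cite{kitaev}, \cite{dn}. Kuperberg extended it to connected groups with perfect Lie algebra, compact or not \cite{kup15}. The words are built from commutators, so they involve the inverses of the generators.

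Our subject is what can be done with the generators alone. Let $G$ be a connected real Lie group with Lie algebra $\g$. Fix a left invariant Riemannian metric, and write $|g|$ for the distance from $1$ to $g$.

\begin{definition}
\label{d:main}
Let $S$ be a finite subset of $G$.
\begin{enumerate}[(1)]
\item A {\it positive word} is a finite, possibly empty, sequence $w$ of elements of $S$. We write $\len(w)$ for its length, and also write $w$ for its product in $G$.
\item We call $S$ {\it universal} if the positive words are dense in $G$.
\item We say $w$ is an {\it $\eps$-approximation} to $g$ if $|w\inv g|\le\eps$.
\end{enumerate}
\end{definition}

In a compact group any set which generates a dense subgroup is universal. In general this fails: consider matrices in $SL(2,\R)$ with positive entries.

Bouland and Giurgic\u a-Tiron removed the inverses from the Solovay--Kitaev algorithm for $SU(q)$ and $SL(q,\C)$ \cite{bg}. They asked whether this can be done for all connected groups with perfect Lie algebra. The passage to these groups is also posed as a problem by Bouland and Ozols \cite[Section 3]{bo}. There are two issues: whether short positive words exist, and whether they can be found quickly. We settle the first completely, with an exponent which does not depend on the group. Let $\phi$ be the golden ratio.

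\begin{theorem}
\label{t:main}
Suppose $\g=[\g,\g]$ and $S$ is universal. Let
$$
\beta>1+\log_\phi2=2.44042\ldots.
$$
There is a constant $C$ such that, for $0<\eps\le\frac12$, every $g\in G$ has an $\eps$-approximation by a positive word of length at most
$$
C\big(\log^\beta(1/\eps)+|g|\big).
$$
\end{theorem}

Some hypothesis on $\g$ is needed, since the conclusion fails for any group which maps onto a circle.

For compact groups the bound holds with exponent $3$ by the work of Varj\'u \cite{varju} and of Oszmaniec, Sawicki and Horodecki \cite{osh}. These arguments use the spectral theory of random walks on compact groups. For $SU(2)$ the exponent was recently lowered to $2.988$, with an algorithm, by Bouland, Shyaka and Zhang \cite{bsz}; our method gives $2.1375$ in that case, without an algorithm (Remark \ref{r:compact}). For $SL(q,\C)$ the exponent of \cite{bg} grows like $\log q$. We do not know of any earlier polylogarithmic bound for $SL(2,\R)$.

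For algebraic generators, the same method, combined with the local spectral gap theorem of Boutonnet, Ioana and Salehi Golsefidy \cite{bis}, gives more.

\begin{theorem}
\label{t:algebraic}
Suppose $G$ is simple, $S$ is universal, and the operators $\Ad(s)$ $(s\in S)$ have algebraic entries in some basis of $\g$. Then Theorem \ref{t:main} holds with $\beta=1$.
\end{theorem}

A count of words shows that this is best possible.

\medskip

Now we turn to algorithms. The one in \cite{bg} rests on the following notion.

\begin{definition}
\label{d:self}
A nonempty word in letters $x_1,\dots,x_r$, without inverses, is {\it self-correcting} for $G$ if the map $G^r\rightarrow G$ which it defines has differential zero at some point.
\end{definition}

Recall that a real simple Lie algebra with Cartan decomposition $\fk\oplus\fp$ is {\it Hermitian} if $\fk$ has nonzero center. Examples are $\mathfrak{sl}(2,\R)$, $\mathfrak{sp}(2r,\R)$ and $\mathfrak{su}(p,q)$ with $p,q\ge1$.

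\begin{theorem}
\label{t:self}
For a connected semisimple group $G\ne1$ the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ has a self-correcting word;
\item $G$ has a finite subgroup $F$ with $\g^F=0$;
\item $\g$ has no Hermitian factor.
\end{enumerate}
\end{theorem}

Thus the approach of \cite{bg} cannot give Theorem \ref{t:main} for $SL(2,\R)$ or $Sp(2r,\R)$. The obstruction goes away if one adjoins to $G$ the real Chevalley involution of Adams \cite{adams}. For this reason we allow finitely many components in the next statement. The model of computation is described in Section \ref{s:algorithms}.

\begin{theorem}
\label{t:algorithm}
Suppose $G$ has finitely many components, $\g=[\g,\g]$, and $S$ is universal. Fix a compact subset of $G$. There is an algorithm which, given $g$ in this set and $n\ge2$, finds a positive word which is an $e^{-n}$-approximation to $g$. Its running time, and the length of the word, are
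\begin{enumerate}[(a)]
\item $n^{O(1)}$ if $G$ has a finite subgroup $F$ with $\g^F=0$;
\item $n^{O(\log n)}$ in general.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{c:groups}
There is a polynomial time inverse-free Solovay--Kitaev algorithm for every connected semisimple group with no Hermitian factor, and for $\Aut(\g)$ for every real semisimple Lie algebra $\g$.
\end{corollary}

This includes all compact and all complex semisimple groups, $SL(q,\R)$ for $q\ge3$, and $PGL(2,\R)$. We do not prove that there is a polynomial time algorithm for every $G$; in particular this remains open for $SL(2,\R)$. However, Theorem \ref{t:main} confines the difficulty to a computation which does not involve the target.

\begin{corollary}
\label{c:advice}
In the setting of Theorem \ref{t:main}, fix a compact subset of $G$. For each $n$ there is a list of positive words, of total length $n^{O(1)}$, from which a positive $e^{-n}$-approximation to any element of this set can be computed in time $n^{O(1)}$.
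\end{corollary}

Here is the idea of the proof of Theorem \ref{t:main}. In a finite directed Cayley graph, as many edges enter a set of vertices as leave it. So a set which is nearly stable under the generators is nearly stable under their inverses. For comparisons of directed and undirected diameters in that setting see Babai \cite{babai} and Skresanov \cite{skresanov}. In a noncompact group the set of positive words of bounded length may grow only by escaping to infinity. We prevent this by using a rapidly decreasing weight, which destroys the balance between entering and leaving. The point is that a very crude inverse, accurate to about $1/\log^2(1/\eps)$, restores enough of the balance. This gives a recursion from $\log(1/\eps)$ to $\log\log(1/\eps)$. The weight forces us to prove a weighted form of the Solovay--Kitaev theorem with inverses, and we begin with that.

\section{Words with Inverses}
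\label{s:inverses}

In this section and the next $G$ is connected, $\g=[\g,\g]$, $d=\dim G>0$, and $S$ is universal. Let $\Gamma$ be the group generated by $S$, and set $[g,h]=ghg\inv h\inv$.

We have $|gh|\le|g|+|h|$ and $|g\inv|=|g|$. The balls $B_r=\{g:|g|\le r\}$ are compact, and $B_{r+r'}=B_rB_{r'}$. Since $\g$ is perfect, $G$ is unimodular. Fix a Haar measure $dx$. There is $a>0$ such that
\begin{equation}
\label{e:growth}
|xgx\inv|\le e^{a|x|}|g|,\qquad \vol(B_r)=O(e^{ar}).
\end{equation}
We write $\log$ for the inverse of $\exp$ near $1$, where $|g|\le\|\log g\|\le2|g|$. The letter $C$ denotes a constant which may change from line to line. It may depend on $G$, $S$, and the parameters $\alpha,\kappa$ below, but on nothing else.

\begin{definition}
Let $\kappa\ge0$. A {\it $\kappa$-seminorm} is a function $\nu:G\rightarrow[0,\infty)$ such that $\nu(1)=0$ and
\begin{equation}
\label{e:seminorm}
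\nu(gh)\le\nu(g)+e^{\kappa|g|}\nu(h),\qquad \nu(g\inv)\le e^{\kappa|g|}\nu(g).
\end{equation}
\end{definition}

\begin{proposition}
\label{p:sk}
Let $\alpha>\log_\phi2$ and $\kappa\ge0$. For every $\kappa$-seminorm $\nu$, and every real $n\ge1$,
$$
\sup_{B_4}\nu\le C\Big(n^\alpha\max_S\nu+\sup_{|g|\le e^{-n}}\nu(g)\Big).
$$
\end{proposition}

For $\kappa=0$ and $G$ semisimple this follows from Kuperberg's theorem \cite[Theorem 1.2]{kup23}. We use both of his ideas: small steps are made from Elkasapy's higher commutators \cite{elkasapy}, and they are aimed by conjugation. The weights matter because a short word with bounded product can make long excursions, so we give the argument in full.

For $\gamma\in\Gamma$ let $\ell(\gamma)$ be the supremum of $\nu(\gamma)$ over all $\kappa$-seminorms with $\max_S\nu\le1$. Then $\ell$ is finite, it satisfies \eqref{e:seminorm}, and $\nu(\gamma)\le\ell(\gamma)\max_S\nu$ for every $\kappa$-seminorm. If $\gamma$ is a word of length $m$ in elements $\gamma_i^{\pm1}$, with $\gamma_i\in\Gamma\cap B_r$, then
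\begin{equation}
\label{e:word}
\ell(\gamma)\le me^{\kappa mr}\max_i\ell(\gamma_i).
\end{equation}
For $0<\delta\le1$ set
$$
A(\delta)=\sup_{g\in B_1}\inf\{\ell(\gamma):\gamma\in\Gamma,\ |\gamma\inv g|\le\delta\}.
$$
This is finite by compactness. Our goal is to show $A(e^{-n})\le Cn^\alpha$.

Fix an orthonormal basis $E_1,\dots,E_d$ of $\g$, and a sufficiently small $t_0>0$. For $0<t\le t_0$, a {\it $t$-frame} is a $d$-tuple of elements $\gamma_i\in\Gamma$ with
$$
\|\log\gamma_i-tE_i\|\le\frac t{2d}.
$$
Let $D(t)$ be the infimum of $\max_i\ell(\gamma_i)$ over all $t$-frames. Since $\Gamma$ is dense, $D$ is bounded on compact subsets of $(0,t_0]$.

\begin{lemma}
\label{l:aim}
There is $0<c\le1$ with the following property. Suppose $t\le t_0$, $t\le\delta\le1$, and $X\in\g$ satisfies $\|X\|\le ct$. Then there is $\gamma\in\Gamma$ such that
$$
\|\log\gamma-X\|\le Ct\delta,\qquad \ell(\gamma)\le C(1+D(t)+A(\delta)).
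$$
\end{lemma}

\begin{proof}
The tuples $Y=(Y_i)$ with $\|Y_i-E_i\|\le1/(2d)$ form a compact set of bases of $\g$. For such a tuple define $\Phi_Y:G^d\rightarrow\g$ by
$$
\Phi_Y(u)=\sum_i(\Ad(u_i)Y_i-Y_i).
$$
Its differential at the identity is $(U_i)\mapsto\sum_i[U_i,Y_i]$, which is onto because $\g$ is perfect. By the implicit function theorem and compactness there is $0<c\le1$, independent of $Y$, such that $\Phi_Y(B_1\times\dots\times B_1)$ contains the ball of radius $c$ in $\g$.

Choose a $t$-frame $\gamma_i=\exp(tY_i)$ with $\ell(\gamma_i)\le D(t)+1$. Choose $u_i\in B_1$ with $\Phi_Y(u)=X/t$, and $v_i\in\Gamma$ with $|v_i\inv u_i|\le\delta$ and $\ell(v_i)\le A(\delta)+1$. Let $\gamma=\prod_i[v_i,\gamma_i]$. Then
$$
\log\gamma=t\Phi_Y(v)+O(t^2)=X+O(t\delta).
$$
The bound on $\ell(\gamma)$ is \eqref{e:word} with $m=4d$ and $r=2$.
\end{proof}

Define Lie polynomials by $P_0=X$, $P_1=Y$ and $P_{j+2}=[P_j,P_{j+1}]$. The degree $k_j$ of $P_j$ is a Fibonacci number, so $k_j^{1/j}\rightarrow\phi$.

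\begin{lemma}
\label{l:fibonacci}
Fix $j\ge0$.
\begin{enumerate}[(1)]
\item There is a word $\omega_j$ in $x^{\pm1},y^{\pm1}$, of length at most $2^{j+1}$, such that
$$
\log\omega_j(\exp X,\exp Y)=P_j(X,Y)+O_j\big((\|X\|+\|Y\|)^{k_j+1}\big)
$$
for small $X,Y\in\g$.
\item The values of $P_j$ span $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Elkasapy's construction. Set $\omega_0=x$, $\omega_0'=xy$, and
$$
\omega_{j+1}=\omega_j\inv\omega_j',\qquad \omega_{j+1}'=\omega_j'\omega_j\inv.
$$
The bound on the length is clear. We have $\omega_1=y$ and $\omega'_{j+1}=\omega_j\omega_{j+1}\omega_j\inv$. Hence $\omega_{j+2}=[\omega_{j+1}\inv,\omega_j]$, and the expansion follows by induction.

The span $V$ of the values of $P_j$ is stable under $\Ad(G)$, so it is an ideal. The polynomial $P_j$ vanishes identically on $\g/V$, and hence on its complexification. If $V\ne\g$ this is a nonzero perfect Lie algebra, so it contains a copy of $\mathfrak{so}(3,\C)$. This has a basis with $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$ and $[e_3,e_1]=e_2$. Then $P_j(e_1,e_2)$ is one of the $e_i$, a contradiction.
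\end{proof}

\begin{lemma}
\label{l:frames}
If $\alpha>\log_\phi2$ then $D(t)\le C\log^\alpha(1/t)$.
\end{lemma}

\begin{proof}
Fix $j\ge2$ and write $k=k_j$. Choose a basis of $\g$ consisting of values of $P_j$. Since $P_j$ is homogeneous we can write
$$
E_i=\sum_{r=1}^d\sigma_{ir}P_j(X_{ir},Y_{ir}),\qquad\sigma_{ir}=\pm1.
$$
Choose $0<b\le1$ so that all $bX_{ir}$ and $bY_{ir}$ have norm at most $c$. For small $t\le\delta$, apply Lemma \ref{l:aim} to $tbX_{ir}$ and $tbY_{ir}$, obtaining $x_{ir},y_{ir}\in\Gamma$. Set $\gamma_i=\prod_r\omega_j(x_{ir},y_{ir})^{\sigma_{ir}}$. Then
$$
\log\gamma_i=(bt)^kE_i+O_j(t^k\delta).
$$
Fix $\delta=\delta_j$ small enough that these elements form a $(bt)^k$-frame.

Each $\gamma_i$ is a word of length at most $2^{j+1}d$ in elements of size $O(t)$. If $t$ is less than some $t_j>0$, the exponential factor in \eqref{e:word} is at most $2$. Therefore
$$
D((bt)^k)\le C2^j\big(1+D(t)+A(\delta_j)\big)\qquad(t\le t_j),
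$$
where $C\ge1$ is independent of $j$. Passing from $(bt)^k$ to $t$ divides the logarithm by at least $k$. Iterating, we find $D(t)=O_j(\log^\lambda(1/t))$, with $\lambda=\log(C2^j)/\log k_j$. For $j$ large, $\lambda<\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sk}]
Write $A^*(n)=A(e^{-n})$. Let $0<\theta<\frac12$, and suppose $n$ is large in terms of $\theta$. Let $g\in B_1$, and suppose $\gamma\in\Gamma$ satisfies $|\gamma\inv g|\le e^{-n}$. Apply Lemma \ref{l:aim} with
$$
X=\log(\gamma\inv g),\qquad t=2e^{-n}/c,\qquad\delta=e^{-2\theta n},
$$
and call the resulting element $\gamma'$. Then
$$
|(\gamma\gamma')\inv g|\le Ce^{-(1+2\theta)n}\le e^{-(1+\theta)n},\qquad
\ell(\gamma\gamma')\le\ell(\gamma)+e^{2\kappa}\ell(\gamma').
$$
By Lemma \ref{l:frames} we conclude
\begin{equation}
\label{e:zigzag}
A^*((1+\theta)n)\le A^*(n)+C_1\big(n^\alpha+A^*(2\theta n)\big)\qquad(n\ge n_0(\theta)),
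\end{equation}
with $C_1$ independent of $\theta$. Since $\alpha>1$ we can fix $\theta$ so that $C_1(2\theta)^\alpha\le\theta/2$. We may assume $2\theta n_0\ge1$.

Choose $M\ge2C_1/\theta$ so that $A^*(n)\le Mn^\alpha$ for $1\le n\le(1+\theta)n_0$. If this bound holds up to some $n\ge n_0$, then the right side of \eqref{e:zigzag} is at most $M(1+\theta)n^\alpha\le M((1+\theta)n)^\alpha$. So it holds for all $n\ge1$.

Now given $g\in B_1$, choose $\gamma$ with $|\gamma\inv g|\le e^{-n}$ and $\ell(\gamma)\le Cn^\alpha$. Then
$$
\nu(g)\le Cn^\alpha\max_S\nu+e^{2\kappa}\nu(\gamma\inv g).
$$
Finally $\sup_{B_4}\nu\le C\sup_{B_1}\nu$ by \eqref{e:seminorm}.
\end{proof}

\section{Positive Words}
\label{s:positive}

Let $L(\eps)$ be the least integer $L\ge1$ such that every element of $B_1$ has an $\eps$-approximation by a positive word of length at most $L$. It is finite by compactness.

We first dispose of large distances. Choose a finite set $\Sigma$ of positive words such that, for each $y\in B_2$, there are $u,u'\in\Sigma$ with $|uy|\le1$ and $|(u')\inv y|\le1$. If $|x|\ge2$, write $x=yz$ with $|y|=2$ and $|z|=|x|-2$. We find $u,u'\in\Sigma$ satisfying
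\begin{equation}
\label{e:inward}
|ux|\le|x|-1,\qquad|(u')\inv x|\le|x|-1.
\end{equation}
By the second inequality and induction, every $g\in G$ is of the form $wh$, with $h\in B_1$ and $w$ a positive word of length at most $C(1+|g|)$. So $g$ has a positive $\eps$-approximation of length at most
\begin{equation}
\label{e:far}
L(\eps)+C(1+|g|).
\end{equation}
It remains to bound $L(\eps)$.

Fix $\kappa>2a$ such that $e^\kappa\ge4\,\#\Sigma$. For a function $f$ on $G$ set
$$
\|f\|=\int_G|f(x)|e^{-\kappa|x|}\,dx,\qquad(gf)(x)=f(g\inv x).
$$
Then $\|gf\|\le e^{\kappa|g|}\|f\|$. By \eqref{e:growth} the function $e^{a|x|}$ has finite norm.

Let $0<\eps\le e\inv$, and let $\tau\ge1$ be at least twice the length of every word in $\Sigma$. Define
\begin{equation}
\label{e:f}
\psi(x)=\max(0,1-|x|/\eps),\qquad f(x)=\sup_w e^{-\len(w)/\tau}\psi(w\inv x),
\end{equation}
where $w$ runs over all positive words. Thus $f$ is large at points close to a short positive word. We have $\psi\le f\le1$, and for all positive words $w$ and all $x,y\in G$,
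\begin{subequations}
\begin{align}
f(wx)&\ge e^{-\len(w)/\tau}f(x),\label{e:forward}\\
|f(x)-f(y)|&\le|x\inv y|/\eps,\label{e:lip}\\
\|f\|&\ge\eps^d/C.\label{e:lower}
\end{align}
\end{subequations}
The identity $ghf-f=g(hf-f)+(gf-f)$ shows that
$$
\nu(g)=\|gf-f\|/\|f\|
$$
is a $\kappa$-seminorm. No constant in the next four lemmas depends on $\eps$ or $\tau$.

\begin{lemma}
\label{l:mass}
$\int_{B_2}f\,dx\ge\frac12\|f\|$.
\end{lemma}

\begin{proof}
If $|x|>2$ choose $u\in\Sigma$ as in \eqref{e:inward}. By \eqref{e:forward}, $f(x)\le2f(ux)$, so
$$
f(x)e^{-\kappa|x|}\le2e^{-\kappa}f(ux)e^{-\kappa|ux|}.
$$
Bound the right side by its sum over all $u\in\Sigma$, and integrate. The complement of $B_2$ contributes at most $2e^{-\kappa}\#\Sigma\,\|f\|\le\frac12\|f\|$ to $\|f\|$.
\end{proof}

We measure how far $f$ is from being constant on $B_2$ by
$$
\Omega(f)=\frac1{\|f\|}\int_{B_2}\int_{B_2}|f(x)-f(y)|\,dx\,dy.
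$$

\begin{lemma}
\label{l:cover}
There are constants $\eta>0$ and $C_2$ such that, if $\Omega(f)\le\eta$, then
$$
L(C_2\eps)\le C\tau\log(1/\eps).
$$
\end{lemma}

\begin{proof}
Let $\overline f$ be the mean of $f$ on $B_2$. By Lemma \ref{l:mass}, $\vol(B_2)\overline f\ge\frac12\|f\|$. Let $E=\{x\in B_2:f(x)\le\overline f/2\}$. For $x\in E$,
$$
\int_{B_2}|f(x)-f(y)|\,dy\ge\tfrac12\vol(B_2)\overline f\ge\tfrac14\|f\|.
$$
So $\vol(E)\le4\eta$. Take $\eta=\vol(B_1)/10$.

Suppose $x\in B_2\setminus E$. By \eqref{e:f} there is a positive word $w$ with $|w\inv x|<\eps$ and $e^{-\len(w)/\tau}>\overline f/2$. By \eqref{e:lower}, $\len(w)\le C\tau\log(1/\eps)$.

Now let $g\in B_1$. The map $x\mapsto gx\inv$ preserves measure and takes $B_1$ into $B_2$. Since $2\vol(E)<\vol(B_1)$, there is $x\in B_1$ such that neither $x$ nor $gx\inv$ is in $E$. Write $gx\inv=w_1y_1$ and $x=w_2y_2$, with $w_i$ as above and $|y_i|<\eps$. Then $|w_2|\le2$, and
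$$
|(w_1w_2)\inv g|=|w_2\inv y_1w_2y_2|\le(e^{2a}+1)\eps.\qedhere
$$
\end{proof}

To apply Proposition \ref{p:sk} we have to bound $\nu$ near $1$, and on $S$.

\begin{lemma}
\label{l:small}
If $|g|\le\eps^{d+2}$ then $\nu(g)\le C\eps$.
\end{lemma}

\begin{proof}
By \eqref{e:lip} and \eqref{e:growth}, $|f(g\inv x)-f(x)|\le|x\inv gx|/\eps\le e^{a|x|}\eps^{d+1}$. So $\|gf-f\|\le C\eps^{d+1}$. Now use \eqref{e:lower}.
\end{proof}

The next Lemma is the heart of the matter. Note that $\delta$ is unrelated to $\eps$. An inverse of accuracy $\delta$ is of no use in locating a point to within $\eps$. We only need it to control the weight $e^{-\kappa|x|}$.

\begin{lemma}
\label{l:balance}
Suppose $0<\delta\le1$ and $\tau\ge L(\delta)$. Then
$$
\max_S\nu\le C\Big(\frac{L(\delta)}\tau+\delta\Big).
$$
\end{lemma}

\begin{proof}
Let $s\in S$. By \eqref{e:far} there is a positive $\delta$-approximation $v$ to $s\inv$, of length $m\le CL(\delta)$. Then $|sv|\le\delta$, and so $|vs|\le C\delta$.

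Let $f'=s\inv f$, that is $f'(x)=f(sx)$. Applying \eqref{e:forward} to $s$, and then to $v$, gives
$$
(1-1/\tau)f(x)\le f'(x)\le e^{m/\tau}f(vsx).
$$
By the first inequality the positive part of $f-f'$ has norm at most $\|f\|/\tau$. By the second, $\|f'\|\le e^{m/\tau+\kappa|vs|}\|f\|$. Since $f$ and $f'$ are nonnegative,
$$
\|f'-f\|=\|f'\|-\|f\|+2\|(f-f')_+\|\le\big(e^{m/\tau+\kappa|vs|}-1+2/\tau\big)\|f\|.
$$
The exponent is bounded, so $\nu(s\inv)\le C(L(\delta)/\tau+\delta)$. Finally $\nu(s)\le e^{\kappa|s|}\nu(s\inv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\alpha$ with $\log_\phi2<\alpha<\min(2,\beta-1)$. For $n$ large, and a constant $M$ to be chosen, take
$$
\eps=e^{-n},\qquad\delta=n^{-2},\qquad\tau=Mn^\alpha L(\delta).
$$
If $x,y\in B_2$ then $y=g\inv x$ with $g\in B_4$. Changing variables from $y$ to $g$ gives
$$
\Omega(f)\le e^{2\kappa}\vol(B_4)\sup_{B_4}\nu.
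$$
Apply Proposition \ref{p:sk}, with $(d+2)n$ in place of $n$, and Lemmas \ref{l:small} and \ref{l:balance}:
$$
\Omega(f)\le C\big(M\inv+n^{\alpha-2}+e^{-n}\big).
$$
Fix $M$ so that this is at most $\eta$ for all large $n$. By Lemma \ref{l:cover},
$$
L(C_2e^{-n})\le Cn^{1+\alpha}L(n^{-2}).
$$
Write $\Lambda(n)=L(e^{-n})$, and replace $n$ by $2n$. For $n$ large we obtain
\begin{equation}
\label{e:recursion}
\Lambda(n)\le C_3n^{1+\alpha}\Lambda(2\log2n).
\end{equation}

Choose $n_1$ so that, for all $n\ge n_1$, \eqref{e:recursion} holds, $1\le2\log2n\le n-1$, and $C_3n^{1+\alpha}(2\log2n)^\beta\le n^\beta$. We claim $\Lambda(n)\le\Lambda(n_1)n^\beta$ for all real $n\ge1$. For $n\le n_1$ this holds because $\Lambda$ is nondecreasing. For larger $n$ it follows from \eqref{e:recursion} by induction on the integer part of $n$. Thus $L(\eps)=O(\log^\beta(1/\eps))$, and the Theorem follows from \eqref{e:far}.
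\end{proof}

\begin{remark}
\label{r:compact}
If $G$ is compact, scale the metric so that $G=B_1$. Then Lemma \ref{l:mass} and the finiteness of the norms are automatic, so we may take $\kappa=0$, and $\ell$ is at most the word length in $S\cup S\inv$. Hence any Solovay--Kitaev exponent $\alpha<2$ with inverses gives Theorem \ref{t:main} for all $\beta>1+\alpha$. For $SU(2)$, Yehuda has shown that every $\alpha>1.137466\ldots$ is such an exponent \cite[Corollary 7.1]{yehuda}. So for $SU(2)$ we can take $\beta=2.1375$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:algebraic}]
Under these hypotheses \cite[Theorem A]{bis} says that the action of $\Gamma$ on $G$ has local spectral gap with respect to $B_2$. That is, there are a finite set $S'\subset\Gamma$ and a constant $C$ such that
\begin{equation}
\label{e:gap}
\|\xi\|_{L^2(B_2)}\le C\sum_{g\in S'}\|g\xi-\xi\|_{L^2(B_2)}
\end{equation}
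for all $\xi\in L^2(G)$ with $\int_{B_2}\xi=0$.

Let $\xi$ be $\sqrt f$ minus its mean on $B_2$, cut off outside a compact set containing $B_2$ and all $g\inv B_2$ $(g\in S')$. For nonnegative numbers $(\sqrt p-\sqrt q)^2\le|p-q|$. Also $\max_{S'}\nu\le C\max_S\nu$. So \eqref{e:gap} gives
$$
\int_{B_2}\int_{B_2}\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2dx\,dy\le C\|f\|\max_S\nu.
$$
The same integral with a plus sign is at most $C\|f\|$. By the Cauchy--Schwarz inequality $\Omega(f)\le C(\max_S\nu)^{1/2}$. By Lemma \ref{l:balance} we can choose $\delta$, and then $\tau$, both independent of $\eps$, so that $\Omega(f)\le\eta$. Now apply Lemma \ref{l:cover} and \eqref{e:far}.
\end{proof}

\section{Groups which have a self-correcting word}
\label{s:self}

We begin with the implication (b)$\Rightarrow$(a) of Theorem \ref{t:self}, which holds for any Lie group. The device is the Eulerian decoupling of Viola and Knill \cite{vk}. For the generalized Pauli group, self-correcting words are constructed in \cite{bg}.

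\begin{lemma}
\label{l:euler}
Suppose $F$ is a finite subgroup of a Lie group $G$, and $\g^F=0$. There is a word $W$ in letters $x_p$ $(p\in F)$, without inverses and beginning with $x_1$, which has value $1$ and differential $0$ at the point $x_p=p$.
\end{lemma}

\begin{proof}
Form the directed graph with vertex set $F$, and an edge from $p'$ to $p'p$, labelled $x_p$, for all $p',p\in F$. It is connected, and each vertex has equal in-degree and out-degree. So it has an Euler circuit, which we may start with the loop at $1$. Let $W$ be the sequence of labels. Substitute $x_p=\exp(X_p)p$. Since each label leaves each vertex exactly once, the value of $W$ is, to first order, the exponential of
$$
\sum_{p\in F}\sum_{p'\in F}\Ad(p')X_p.
$$
The inner sum is in $\g^F=0$.
\end{proof}

For the rest of this section $\g$ is semisimple, with Cartan involution $\theta$ and Cartan decomposition $\fk\oplus\fp$. There is no Hermitian factor if and only if $\fk$ is semisimple. Let $K$ be the connected subgroup with Lie algebra $\fk$. Choose a Cartan subalgebra $\ft$ of $\fk$. Its centralizer in $\g$ is a fundamental Cartan subalgebra $\h=\ft\oplus\fa$, with $\fa\subset\fp$. No root of $\h$ vanishes on $\ft$. See \cite[Chapter VI]{knapp} for these facts.

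\begin{proof}[Proof of Theorem \ref{t:self}]
First we show (a) implies (c). Suppose $Z\ne0$ is in the center of $\fk$. Give $\g$ the inner product defined by $\theta$ and the Killing form, so $\ad Y$ is symmetric for $Y\in\fp$. Any $g\in G$ is of the form $\exp(Y)k$ with $Y\in\fp$ and $k\in K$. Therefore
\begin{equation}
\label{e:positive}
\langle\Ad(g)Z,Z\rangle=\langle e^{\ad Y}Z,Z\rangle>0.
\end{equation}
Take a nonempty word without inverses, a letter $x$ occurring in it, and any point of $G^r$. Replace $x$ by $\exp(tZ)x$. The derivative of the word at $t=0$, translated on the right to $\g$, is $\sum_j\Ad(g_j)Z$, where the $g_j$ are the values of the initial segments preceding the occurrences of $x$. By \eqref{e:positive} it is not zero. So the word is not self-correcting.

In view of Lemma \ref{l:euler} it remains to show (c) implies (b). Since $\fk$ is semisimple, $K$ is compact and the center of $G$ is finite. By taking inverse images and products we may assume $G$ is simple and adjoint.

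Suppose $G=SL(q,\R)$ with $q\ge3$ odd. Let $F$ be the group of signed permutation matrices of determinant $1$. A matrix commuting with the diagonal elements of $F$ is diagonal. If it also commutes with a $q$-cycle it is scalar. So $\g^F=0$.

Now exclude this case. Let $T=\exp\ft$, and let $W_K$ be the Weyl group of $T$ in $K$. The normalizer of $T$ in $K$ has a finite subgroup mapping onto $W_K$ \cite{tits}. Let $F$ be generated by this subgroup and the $m$-torsion subgroup $T[m]$ of $T$. Then $F$ is finite. For $m$ large $\g^{T[m]}=\g^T=\h$, so
$$
\g^F=\ft^{W_K}\oplus\fa^{W_K}.
$$
The first summand is zero because $\fk$ is semisimple.

Suppose $0\ne H\in\fa$, and choose a root $\mu$ of $\h_\C$ with $\mu(H)\ne0$. Then $(\theta\mu)(H)=-\mu(H)$, so $\theta\mu\ne\mu$. Since no root vanishes on $\ft$, $\theta\mu\ne-\mu$, and $\mu-\theta\mu$ is not a root. For the same reason $\theta$ preserves a set of positive roots, so it acts on the roots by a diagram automorphism. By inspection of the diagram involutions, $\mu+\theta\mu$ can be a root only if $\g_\C$ is of type $A_{2r}$ and $\theta$ acts nontrivially on the diagram. This means $\g=\mathfrak{sl}(2r+1,\R)$, which we have excluded.

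So the copies of $\mathfrak{sl}(2,\C)$ attached to $\mu$ and $\theta\mu$ commute, and are exchanged by $\theta$. The $\theta$-fixed subalgebra of their sum is the $\mathfrak{sl}(2,\C)$ attached to the root $\mu|_\ft$ of $\fk_\C$. The corresponding reflection in $W_K$ therefore acts on $\h$ by $s_\mu s_{\theta\mu}$. It takes $H$ to
$$
H-\mu(H)(\mu^\vee-\theta\mu^\vee)\ne H.
$$
Thus $\fa^{W_K}=0$.
\end{proof}

The proof of \eqref{e:positive} uses the connectedness of $G$. An automorphism which acts by $-1$ on $\h$ takes $Z$ to $-Z$, and it also replaces the whole of the Weyl group argument.

\begin{lemma}
\label{l:chevalley}
For every real semisimple Lie algebra $\g$, the group $\Aut(\g)$ has a finite subgroup $F$ with $\g^F=0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{adams}, the group of real points of a connected reductive group over $\R$ has an involution which inverts every element of a fundamental Cartan subgroup. Apply this to the adjoint group. After conjugating, we obtain an involution $\iota\in\Aut(\g)$ which is $-1$ on $\h$. Let $T=\exp(\ad\ft)$, a compact torus. Conjugation by $\iota$ inverts $T$, so $F=\langle T[m],\iota\rangle$ is finite. For $m$ large, $\g^F=\h^\iota=0$.
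\end{proof}

Since $\Aut(\g)$ has finitely many components, Corollary \ref{c:groups} follows from Theorem \ref{t:self}, Lemma \ref{l:chevalley} and Theorem \ref{t:algorithm}(a).

\section{Algorithms}
\label{s:algorithms}

Now suppose $G$ has finitely many components, $\g=[\g,\g]$, and $S$ is universal. The function $|\cdot|$ is defined on the identity component, and in Definition \ref{d:main}(3) we require $w\inv g$ to lie in that component.

We regard $G$ and $S$ as fixed. We assume that products and inverses on compact sets, and $\exp$ and $\log$ near the identity, can be computed to $b$ bits in time polynomial in $b$, as is the case for matrix groups. We also assume that the target, the elements of $S$, and in case (a) the elements of $F$, are available to $b$ bits in time polynomial in $b$. See \cite{kup23} for a discussion of such models.

Fix a small $\delta_0$, and set $\delta_{j+1}=\delta_j^{4/3}$. We construct procedures $\mathcal A_j$ which return a positive $\delta_j$-approximation to a given target. It is enough to treat targets in $B_1$. A target in any fixed compact set is reduced to this case by removing, on the left, a positive word from a fixed finite list, and we do this without comment. The procedure $\mathcal A_0$ is a search in a finite table.

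Write $\delta=\delta_j$. Since $\g$ is perfect we can fix $X_r,Y_r\in\g$ $(1\le r\le d)$ so that the brackets $[X_r,Y_r]$ form a basis of $\g$.

\begin{lemma}
\label{l:stepa}
Suppose $\g^F=0$ for a finite subgroup $F$. Then $\mathcal A_{j+1}$ can be obtained by making $O(1)$ calls to $\mathcal A_j$, and concatenating $O(1)$ copies of the results.
\end{lemma}

Given Lemma \ref{l:euler}, this is the recursion of \cite{dn}, with inverses manufactured as in \cite{bg}.

\begin{proof}
Use $\mathcal A_j$ to approximate each $p\in F$, $p\ne1$, by a word $w_p$. Suppose $v$ is a positive word with value in $B_1$. Approximate $v\inv$ by a word $v'$, so $|vv'|\le\delta$. In the word $W$ of Lemma \ref{l:euler}, substitute $vv'$ for $x_1$, and $w_p$ for the other letters. The result is a positive word of the form $v\widetilde v$, and its value is within $O(\delta^2)$ of $1$. So $\widetilde v$ is a positive $O(\delta^2)$-approximation to $v\inv$.

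Given the target $g$, approximate it by $w$, and write
$$
\log(w\inv g)=\delta\sum_rc_r[X_r,Y_r],\qquad c_r=O(1).
$$
Approximate $\exp(\sqrt\delta\,c_rX_r)$ by $v_r$, and $\exp(\sqrt\delta\,Y_r)$ by $u_r$. Then
$$
\log[v_r,u_r]=\delta c_r[X_r,Y_r]+O(\delta^{3/2}).
$$
Hence the positive word $w\prod_r(v_ru_r\widetilde v_r\widetilde u_r)$ is an $O(\delta^{3/2})$-approximation to $g$. The error is less than $\delta^{4/3}$ if $\delta_0$ is small.
\end{proof}

Without a self-correcting word we cannot produce a commutator. However we can change a product by a commutator, by writing $uv$ in place of $vu$. We prepare many such pairs in advance, and use them as binary digits.

\begin{lemma}
\label{l:stepb}
In general, $\mathcal A_{j+1}$ can be obtained by making $O(\log(1/\delta))$ calls to $\mathcal A_j$, and concatenating $O(\log(1/\delta))$ copies of the results.
\end{lemma}

\begin{proof}
Let $m=\lceil\log_2(1/\delta)\rceil$, and let $M$ be a constant, chosen below. For $1\le r\le d$ and $1\le i\le m$, use $\mathcal A_j$ to approximate $\exp(2^{1-i}M\sqrt\delta\,X_r)$ by $v_{ri}$, and $\exp(\sqrt\delta\,Y_r)$ by $u_r$. For signs $\sigma=(\sigma_{ri})$ let $w_\sigma$ be the product, in a fixed order of the pairs $(r,i)$, of the words
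$$
v_{ri}u_r\quad(\sigma_{ri}=1),\qquad u_rv_{ri}\quad(\sigma_{ri}=-1).
$$
Expand $\log w_\sigma$ to second order by the Campbell--Hausdorff formula. The only terms which depend on $\sigma$ are $\frac12\sigma_{ri}[\log v_{ri},\log u_r]$. Let $Z$ be the sum of the others. Then $\|Z\|=O(m\sqrt\delta)$, and
\begin{equation}
\label{e:digits}
\log w_\sigma=Z+M\delta\sum_r\Big(\sum_i\sigma_{ri}2^{-i}\Big)[X_r,Y_r]+O(m^3\delta^{3/2}).
\end{equation}

Given the target $g$, use $\mathcal A_j$ to approximate $g\exp(-Z)$ by $w$. Then
$$
\log(w\inv g)=Z+\delta\sum_rc_r[X_r,Y_r].
$$
As long as $Z$ lies in a fixed small neighborhood of $0$, the $|c_r|$ are bounded by a constant depending only on $G$ and the $X_r,Y_r$. Let $M$ be this constant, and then take $\delta_0$ small. Every number in $[-1,1]$ is within $2^{-m}\le\delta$ of a sum $\sum_{i=1}^m\pm2^{-i}$, and the signs are found one at a time. Choose the $\sigma_{ri}$ in this way for $c_r/M$. By \eqref{e:digits}, $ww_\sigma$ approximates $g$ with error $O(m^3\delta^{3/2})$, which is less than $\delta^{4/3}$.
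\end{proof}

\begin{proof}[Proof of Theorem \ref{t:algorithm}]
Let $J$ be the least index with $\delta_J\le e^{-n}$. Then $J=O(\log n)$, and $\log(1/\delta_j)=O(n)$ for $j\le J$. By the two Lemmas, the total number of recursive calls made by $\mathcal A_J$, and the length of its output, are $O(1)^J=n^{O(1)}$ in case (a), and $O(n)^J=n^{O(\log n)}$ in case (b).

We store a numerical value with each word. Errors of size $O(\delta^2)$ in these values do not affect the estimates in either Lemma. Each new value is a product of $O(n)$ values from the previous level, and the partial products lie in a fixed compact set. So $O(\log n)$ bits are lost at each level, and it is enough to work with $O(n)$ bits throughout. Thus each call requires an amount of arithmetic polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:advice}]
Run the recursion of Lemma \ref{l:stepa} over $S\cup S\inv$, with the exact inverse $v\inv$ in place of $\widetilde v$. This does not use $F$. In polynomial time it gives an $e^{-n-1}$-approximation to the target, of length at most some $m=n^{O(1)}$.

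Now replace each letter $s\inv$ by a positive $\rho$-approximation $\overline s$, where $\rho\le1$. Making the replacements one at a time and using \eqref{e:growth}, we see that the value of the word moves by at most $me^{Cm}\rho$. This is at most $e^{-n-1}$ for some $\rho$ with $\log(1/\rho)=n^{O(1)}$. By Theorem \ref{t:main} we can take the words $\overline s$ $(s\in S)$ to have length $n^{O(1)}$. They form the required list.
\end{proof}

\end{document}
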